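# On the Berry–Esseen theorem for weakly dependent products in nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the normalized product of $n$ random elements of a simply connected nilpotent Lie group approaches its limit law at the optimal rate $n^{-1/2}$, uniformly over convex sets and over sublevel sets of polynomials of bounded degree. The factors may have a drift, need no density, and may be dependent. We assume a third moment condition and a uniform projective condition with the summability used by Rio on the real line.

**Résumé.** Nous montrons que le produit normalisé de $n$ éléments aléatoires d'un groupe de Lie nilpotent simplement connexe converge en loi à la vitesse optimale $n^{-1/2}$, uniformément sur les convexes et sur les ensembles de sous-niveau des polynômes de degré borné. Les facteurs peuvent être non centrés, sans densité et dépendants.

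*MSC:* 60F05; 60B15

*Keywords:* Berry–Esseen theorem; Nilpotent Lie groups; Weak dependence; Projective criteria; Lindeberg method; Iterated integrals

## 1. Introduction

Let $G$ be a simply connected nilpotent Lie group, identified with its Lie algebra $\mathfrak g$ through the exponential map, and let $*$ be the group law. Let $X_1,X_2,\dots$ be random elements of $G$ and $S_n=X_1*\cdots*X_n$. For independent and identically distributed (i.i.d.) factors, the central limit theorem (CLT) states that

$$W_n=D_{1/\sqrt n}\big(S_n*(-nY)\big)$$

converges in distribution to a law $\nu$, which in general is not Gaussian. Here $Y$ is the drift and the $D_r$ are suitable dilations. This is due to Tutubalin [21] for the Heisenberg group, to Crépel and Raugi [7] for centered walks, and to Bénard and Breuillard [3] in general. The natural analogue of the Berry–Esseen theorem is

$$\sup_{A\text{ convex}}|\mathbb P(W_n\in A)-\nu(A)|=\mathrm O(n^{-1/2}).\tag{1.1}$$

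For centered i.i.d. factors in a stratified group, Berry–Esseen bounds were obtained by Pap [18], for certain homogeneous balls, and by Bentkus and Pap [4]. Alexopoulos [1, 2] proved precise local estimates for walks with a density and for finitely supported walks on discrete groups. For an arbitrary group and an arbitrary drift, Bénard and Breuillard [3] showed that, under a third moment condition,

$$|\mathbb Ef(W_n)-\nu(f)|\le Cn^{-1/2}\max_{|\alpha|\le\dim\mathfrak g+4}\|\partial^\alpha f\|_1\tag{1.2}$$

for smooth compactly supported $f$. They also answered a question of Tutubalin on the closeness of two walks over convex sets, without a rate. Applied to a smoothed indicator function, (1.2) gives only a small power of $n$, which deteriorates with the dimension. To our knowledge (1.1) was open in this generality.

Less is known for dependent factors. When $G=\mathbb R$, Rio [20] obtained (1.1) for bounded stationary sequences whose uniform mixing coefficients satisfy $\sum p\varphi(p)<\infty$, and Jan [15] extended this to vectors and to projective conditions. In the noncommutative case, the CLT for walks on nilpotent covering graphs is proved in [14], and refinements for symmetric or centered walks are given in [13, 17]. For iterated sums and integrals of weakly dependent sequences, Kifer [16] obtained a rate $n^{-\delta}$, for some $\delta>0$, in the functional limit theorem.

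In this paper we prove (1.1) on every simply connected nilpotent Lie group, with any drift, for dependent factors. The results are stated in Section 2. Apart from the nondegeneracy of the covariance, we need a third moment condition and

$$\sum_{p>0}p\,\theta(p)<\infty,\tag{1.3}$$

where $\theta$ measures the decay in $\mathbb L^\infty$ of conditional moments of degree at most three. For i.i.d. factors the assumptions reduce to those of (1.2).

The proofs are given in Section 3. Following [3], the drift is represented by an additional generator of degree two. We then use the Lindeberg method inside Bergström's induction [5], as in [15, 20]. The expansion is carried to order four, and the lags and the cubic term are truncated at a level depending on the number of remaining steps. This device was used by Dedecker and Rio [8] for the minimal $\mathbb L^1$ distance on the line. The dependence is removed by correctors, in the manner of [10, 19], which here take values in the enveloping algebra.

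The main difficulty is that convex sets are not stable under group translations. We therefore run the induction over all bounded functions, with a norm which measures their oscillation at every scale of the group. Section 4 contains applications to mixing sequences, Markov chains, compact extensions and iterated integrals.

## 2. Optimal rates under projective conditions

### *2.1. Notations and conditions*

We use the normalization of [3]. Let $V\ne\{0\}$ be a complement of $[\mathfrak g,\mathfrak g]$ in $\mathfrak g$, and let $Y\in V$. Set

$$\mathfrak g^{(0)}=\mathfrak g^{(1)}=\mathfrak g,\qquad \mathfrak g^{(i+1)}=[\mathfrak g,\mathfrak g^{(i)}]+[Y,\mathfrak g^{(i-1)}]\quad(i\ge1).$$

Fix $s\ge2$ with $\mathfrak g^{(s+1)}=\{0\}$, and subspaces $\mathfrak m^{(i)}$ with $\mathfrak m^{(1)}=V$ and $\mathfrak g^{(i)}=\mathfrak m^{(i)}\oplus\mathfrak g^{(i+1)}$. Write $x=\sum x^{(i)}$ accordingly. Given a Euclidean norm $\|\cdot\|$, let

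$$D_rx=\sum_i r^ix^{(i)},\qquad |x|=\max_i\|x^{(i)}\|^{1/i}.$$

Choose a basis of each $\mathfrak m^{(i)}$. The corresponding coordinates are said to have degree $i$.

The sequence $(X_k)_{k\ge1}$ is adapted to a filtration $(\mathcal F_k)_{k\ge0}$, and $\mathbb E_k$ is the conditional expectation given $\mathcal F_k$. Stationarity is not required.

***Definition 2.1.*** *Let $\mathcal P$ be the set of functions of $(x_0,x_1,\dots)\in\mathfrak g^{\mathbb N}$ of one of the forms*

$$\lambda_1(x_{i_1})\cdots\lambda_r(x_{i_r}),\qquad \lambda_1(x_0)\cdots\lambda_r(x_0)\mathbb 1_{|x_0|\le t},$$

*where $r\ge0$, $t\ge1$, and the $\lambda_l$ are coordinates whose degrees add up to at most three. For $P\in\mathcal P$, set $P_k=P(X_k,X_{k+1},\dots)$.*

Consider the following conditions.

**(M)** There is a random variable $\xi\ge1$ with $\mathbb E\xi^3<\infty$ such that $\mathbb P(|X_k|>u\mid\mathcal F_{k-1})\le\mathbb P(\xi>u)$ a.s., for all $k\ge1$ and $u>0$.

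**(P)** There are a nonincreasing sequence $\theta$ satisfying (1.3), and numbers $\bar P$, such that

$$\|\mathbb E_jP_k-\bar P\|_\infty\le\theta(k-j)\quad\text{for all }P\in\mathcal P\text{ and }0\le j<k.$$

Under (P), $\bar P=\lim_k\mathbb EP_k$. We denote this limit by $\bar{\mathbb E}(P_1)$ and extend the notation by linearity. For a stationary sequence, $\bar{\mathbb E}=\mathbb E$. Let $a_k=X_k^{(1)}-Y$.

**(V)** $\bar{\mathbb E}(a_1)=0$, and

$$\Sigma=\bar{\mathbb E}(a_1\otimes a_1)+\sum_{q\ge1}\bar{\mathbb E}(a_1\otimes a_{1+q}+a_{1+q}\otimes a_1)$$

is positive definite on $V$. The convergence of this series is proved in Section 3.2.

### *2.2. Main results*

For a bounded Borel function $f$ on $\mathfrak g$, let $\operatorname{osc}_rf(y)$ be its oscillation on the open Euclidean ball with center $y$ and radius $r$. For $K>0$, set

$$\mathcal V_K(f)=\|f\|_\infty+\sup_{0<r\le1}\frac1r\int_{\mathfrak g}\operatorname{osc}_rf(y)\,(1+\|y\|)^{-K}\,\mathrm dy,$$

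where $\|f\|_\infty=\sup|f|$. Averaged oscillations of this kind are classical in the commutative theory [6].

**Theorem 2.1.** *Assume* (M), (P) *and* (V). *There is a probability measure $\nu$ on $\mathfrak g$, with a density in the Schwartz class, having the following property. For any $K>0$ there is a constant $C$ such that, for all $n\ge1$ and all bounded Borel functions $f$,*

$$|\mathbb Ef(W_n)-\nu(f)|\le C\,\mathcal V_K(f)\,n^{-1/2}.$$

**Corollary 2.1.** *Under the assumptions of Theorem 2.1:*

(a) *(1.1) holds, the supremum being taken over all convex Borel sets.*

(b) *For any $q\ge1$ there is a constant $C_q$ such that, for every polynomial $P$ on $\mathfrak g$ of ordinary degree at most $q$,*

$$\sup_{u\in\mathbb R}|\mathbb P(P(W_n)\le u)-\nu(P\le u)|\le C_q\,n^{-1/2}.$$

In a stratified group, the proof also applies to metric balls, with no smoothness assumption on their boundary.

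**Corollary 2.2.** *Assume moreover that $Y=0$ and that $G$ is stratified with layers $\mathfrak m^{(i)}$. Let $d$ be a continuous left-invariant distance with $d(0,D_rx)=r\,d(0,x)$, for instance the Carnot–Carathéodory distance. Then*

$$\sup_{u\ge0}\big|\mathbb P(d(0,S_n)\le u\sqrt n)-\nu(d(0,\cdot)\le u)\big|\le Cn^{-1/2}.$$

***Remark 2.1.*** *The law $\nu$ is constructed in Section 3.5, as a linear image of the law of a hypoelliptic diffusion. For i.i.d. factors it is necessarily the limit law of [3]. In the setting of Corollary 2.2, it is the law at time one of the left-invariant diffusion on $G$ with covariance $\Sigma$ and drift*

$$\bar{\mathbb E}(X_1^{(2)})+\frac12\sum_{q\ge1}\bar{\mathbb E}[a_1,a_{1+q}].\tag{2.1}$$

***Remark 2.2.*** *The rate cannot be improved. Suppose that the $X_k$ are i.i.d. and that $\lambda(X_k^{(1)})$ is lattice valued for some nonzero linear form $\lambda$ on $V$. Then $\lambda(W_n^{(1)})$ has atoms of order $n^{-1/2}$, so that half-spaces already give this order in (1.1). Note also that* (P) *is a condition in $\mathbb L^\infty$. We make no claim for sequences which are only strongly mixing in the sense of Rosenblatt.*

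## 3. Proofs of Theorem 2.1 and of its corollaries

***Notation 3.1.*** *We write $a\ll b$ when $a\le Cb$. The constant may depend on the group, the choices made above, the law of the sequence and the exponents $K$ and $J$. It never depends on $n$, on $k$, on the test function, or on the parameter $\varepsilon\ge1$ introduced below.*

### *3.1. Lifting to a graded group*

Consider the free Lie algebra over $V\oplus\mathbb R\chi$, graded by giving degree one to $V$ and degree two to $\chi$. Let $\pi$ be the homomorphism to $\mathfrak g$ which is the identity on $V$ and sends $\chi$ to $Y$. Let $\mathfrak h$ be the ideal spanned by $V$ and all brackets, and let $\mathfrak h_{\ge i}$ be its part of degree at least $i$.

The commutator ideal is spanned by right-nested brackets of generators whose innermost element lies in $V$. Hence

$$\mathfrak h_{\ge i+1}=[\mathfrak h,\mathfrak h_{\ge i}]+[\chi,\mathfrak h_{\ge i-1}]\qquad(i\ge1).$$

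Since $V$ generates $\mathfrak g$, it follows by induction that

$$\pi(\mathfrak h_{\ge i})=\mathfrak g^{(i)}.\tag{3.1}$$

We may therefore pass to the quotient by $\mathfrak h_{\ge s+1}$. We obtain a graded nilpotent algebra $\mathfrak f=\mathfrak h\oplus\mathbb R\chi$, for which we keep the notations $*$, $D_r$, $x^{(i)}$ and $\pi$. On $\mathfrak f$ the dilations are automorphisms.

By (3.1), there is a linear map $\sigma:\mathfrak g\to\mathfrak h$ such that $\pi\sigma$ is the identity, $\sigma$ is the identity on $V$, and $\sigma(\mathfrak m^{(i)})\subset\mathfrak h_{\ge i}$. Set

$$\hat X_k=\chi+\sigma(X_k-Y),\qquad \hat S_k=\hat X_1*\cdots*\hat X_k,\qquad\hat S_0=0.$$

Then $\pi\hat S_k=S_k$ and $\hat X_k^{(1)}=a_k$. Moreover $\hat X_k^{(i)}$ is an affine function of $X_k^{(1)},\dots,X_k^{(i)}$.

By [11], $\mathfrak f$ carries a continuous homogeneous norm which is symmetric and subadditive for $*$. We denote it by $|\cdot|$. It is equivalent to $\max_i\|x^{(i)}\|^{1/i}$, so that

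$$|\hat X_k|\ll\zeta_k,\qquad\text{where }\zeta_k=\max(1,|X_k|).$$

Let $\tau(x)$ be the coefficient of $\chi$ in $x$, and $F_u=\{\tau=u\}$. The map $\tau$ is a group homomorphism, $F_0=\mathfrak h$ and $\hat S_k\in F_k$. We equip each $F_u$ with the Lebesgue measure of $\mathfrak h$. Left or right multiplication by an element of $F_v$ is a polynomial bijection from $F_u$ to $F_{u+v}$ which preserves this measure. The map $D_r$ multiplies this measure by $r^Q$, where $Q$ is the homogeneous dimension of $\mathfrak h$.

Let $\mathcal U=\bigoplus\mathcal U_i$ be the enveloping algebra of $\mathfrak f$, graded by the degree. Each $\mathcal U_i$ is finite dimensional, and we fix a norm on it. The algebra $\mathcal U$ acts by left-invariant differential operators, with

$$Ag(x)=\frac{\mathrm d}{\mathrm d\alpha}\,g(x*\alpha A)\Big|_{\alpha=0}\qquad(A\in\mathfrak f).$$

We write $[U]_{\le3}$ for the part of $U$ of degree at most three.

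### *3.2. The correctors*

Let $e_{k,i}\in\mathcal U_i$ be the component of degree $i$ of $\exp(\hat X_k)=\sum_j\hat X_k^j/j!$. Thus $e_{k,1}=a_k$ and $e_{k,2}=\hat X_k^{(2)}+a_k^2/2$. Each $e_{k,i}$ is a polynomial of degree at most $i$ in $X_k$, and $\|e_{k,i}\|\ll\zeta_k^i$.

Let $j<k$ and $p=k-j$. By (P) and (V), $\|\mathbb E_ja_k\|_\infty\ll\theta(p)$. Conditioning on $\mathcal F_k$ and using (M), we get $\|\mathbb E_j(a_ka_{k+q})\|_\infty\ll\theta(q)$ for $q\ge1$. In particular $\|\bar{\mathbb E}(a_1a_{1+q})\|\ll\theta(q)$, and the same argument shows that the series defining $\Sigma$ converges. Combining these bounds with (P),

$$\|\mathbb E_j(a_ka_{k+q})-\bar{\mathbb E}(a_1a_{1+q})\|_\infty\ll\theta(p\vee q).\tag{3.2}$$

Define

$$L=\bar{\mathbb E}(e_{1,2})+\sum_{q\ge1}\bar{\mathbb E}(a_1a_{1+q})\in\mathcal U_2.$$

Let $(A_i)$ be a basis of $V$ with $\Sigma=\sum A_i\otimes A_i$. Separating the symmetric and antisymmetric parts, we find

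$$L=\frac12\sum_iA_i^2+B,\qquad B=\bar{\mathbb E}(\hat X_1^{(2)})+\frac12\sum_{q\ge1}\bar{\mathbb E}[a_1,a_{1+q}]\in\chi+[V,V].\tag{3.3}$$

***Notation 3.2.*** *For $p\ge1$ and $\ell\ge0$, set*

$$\theta_1(p)=\sum_{q\ge0}\theta(p\vee q),\qquad\Theta(\ell)=\sum_{p=1}^{\ell}p\,\theta_1(p).$$

*The sequence $\theta_1$ is nonincreasing, and it is summable by (1.3). Hence $\Theta(\ell)\ll\ell$. Given $n\ge1$ and $\varepsilon\ge1$, let*

$$\ell_k=\lfloor\sqrt{n-k}\rfloor,\qquad t_k=\varepsilon+\sqrt{n-k+1},\qquad T_k=1+e_{k,1}+e_{k,2}+e_{k,3}\mathbb 1_{\zeta_k\le t_k}.$$

**Lemma 3.1.** *There are $\mathcal F_k$-measurable variables $\Gamma_k=1+c_{k,1}+c_{k,2}+c_{k,3}$, $0\le k\le n$, with $c_{k,i}\in\mathcal U_i$, such that for $1\le k\le n$*

$$\mathbb E_{k-1}[T_k\Gamma_k]_{\le3}=\Gamma_{k-1}+L+\Lambda_k+r_{k,2}+r_{k,3}.\tag{3.4}$$

*Here $\Lambda_k\in\mathcal U_3$ is not random and $r_{k,i}\in\mathcal U_i$. Almost surely,*

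$$\|c_{k,1}\|+\|c_{k,2}\|+\|\Lambda_k\|\ll1,\qquad\|c_{k,3}\|\ll\Theta(\ell_k),$$

$$\|r_{k,2}\|\ll\theta_1(\ell_{k-1}),\qquad\|r_{k,3}\|\ll\ell_{k-1}\theta_1(\ell_{k-1}).$$

**Proof.** Let $b_k=k+\ell_k\le n$. Define successively

$$c_{k,1}=\sum_{l>k}\mathbb E_ka_l,\qquad v_{k,2}=e_{k,2}+a_kc_{k,1},\qquad c_{k,2}=\sum_{k<l\le b_k}\mathbb E_k(v_{l,2}-L),$$

$$v_{k,3}=e_{k,3}\mathbb 1_{\zeta_k\le t_k}+e_{k,2}c_{k,1}+a_kc_{k,2},\qquad\Lambda_k=\mathbb Ev_{k,3},\qquad c_{k,3}=\sum_{k<l\le b_k}\mathbb E_k(v_{l,3}-\Lambda_l).$$

Clearly $c_{k,1}$ is bounded. Let $j<k$ and $p=k-j$. By (3.2) and (P),

$$\|\mathbb E_jv_{k,2}-L\|_\infty\ll\theta_1(p).\tag{3.5}$$

Hence $c_{k,2}$ is bounded, and so is $\Lambda_k$ by (M).

Next, $\mathbb E_jv_{k,3}$ is the sum of the conditional expectations, given $\mathcal F_j$, of the variables

$$e_{k,3}\mathbb 1_{\zeta_k\le t_k},\qquad e_{k,2}a_{k+q'},\qquad a_k\big(e_{k+q,2}-\bar{\mathbb E}e_{1,2}\big),\qquad a_k\big(a_{k+q}a_{k+q+q'}-\bar{\mathbb E}(a_1a_{1+q'})\big),$$

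where $1\le q\le\ell_k$ and $q'\ge1$. By (P), each of these conditional expectations differs from its mean by $\mathrm O(\theta(p))$. Conditioning first on $\mathcal F_k$, the last three are also $\mathrm O(\theta(q'))$, $\mathrm O(\theta(q))$ and $\mathrm O(\theta(q\vee q'))$ respectively. Consequently

$$\|\mathbb E_jv_{k,3}-\Lambda_k\|_\infty\ll\sum_{q=0}^{\ell_k}\theta_1(p\vee q).\tag{3.6}$$

Since $(\ell_k)$ is nonincreasing, summing (3.6) gives the bound on $c_{k,3}$.

The components of $T_k\Gamma_k$ of degrees one, two and three are $a_k+c_{k,1}$, $v_{k,2}+c_{k,2}$ and $v_{k,3}+c_{k,3}$. We have $\mathbb E_{k-1}(a_k+c_{k,1})=c_{k-1,1}$. Also $b_{k-1}\ge k$ and $b_k-b_{k-1}\in\{0,1\}$. If $b_k=b_{k-1}$, then (3.4) holds with $r_{k,2}=r_{k,3}=0$. Otherwise it holds with

$$r_{k,2}=\mathbb E_{k-1}(v_{b_k,2}-L),\qquad r_{k,3}=\mathbb E_{k-1}(v_{b_k,3}-\Lambda_{b_k}).$$

In that case $b_k-(k-1)=\ell_{k-1}+1$, and the last two bounds follow from (3.5) and (3.6). □

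### *3.3. Upper bounds for the smoothed test function*

Let $(Z_u)_{u\ge0}$ be the left-invariant diffusion on $(\mathfrak f,*)$ with generator $L$, started at $0$, and let $\nu_u$ be the law of $Z_u$. Then $\nu_u$ is carried by $F_u$, $\nu_u*\nu_v=\nu_{u+v}$, and $\nu_u$ is the image of $\nu_1$ by $D_{\sqrt u}$. By Lemma A.1 of the Appendix, $\nu_1$ has a Schwartz density on $F_1$.

Fix $J>Q$, and set $w_n(x)=n^{-Q/2}(1+|x|/\sqrt n)^{-J}$ on $F_n$. The integral of $w_n$ is a finite constant, and the density of $\nu_n$ is $\ll w_n$.

***Definition 3.1.*** *For a bounded Borel function $f$ on $F_n$, let $\omega_rf(x)$ be the oscillation of $f$ on $\{x*u: u\in\mathfrak h,\ |u|<r\}$. This is a lower semicontinuous function of $x$. Set*

$$N_n(f)=\frac{\|f\|_\infty}{\sqrt n}+\sup_{r\ge1}\frac1r\int_{F_n}\omega_rf\;w_n\,\mathrm dx,\qquad M_n=\sup_{N_n(f)\le1}|\mathbb Ef(\hat S_n)-\nu_n(f)|.$$

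Note that $M_n\le2\sqrt n$. Theorem 2.1 and its corollaries will be deduced from the following result.

**Proposition 3.1.** *The sequence $(M_n)$ is bounded.*

Until the end of Section 3.4, we fix $n\ge1$, $\varepsilon\ge1$ and $f$ with $N_n(f)\le1$, and we write $M=\max_{1\le k\le n}M_k$.

For $x\in\mathfrak f$ with $0\le\tau(x)\le n$, set

$$m(x)=n-\tau(x),\qquad t(x)=\varepsilon+\sqrt{m(x)},\qquad x^\sharp=x*(m(x)\chi)\in F_n,$$

and, for $R\ge1$,

$$\Omega_R(x)=\sum_{j\ge0}4^{-j}\,\omega_{2^jR}f(x^\sharp).$$

The function $\Omega_R$ is nondecreasing in $R$, and

$$\omega_rf(x^\sharp)\le4(1+r/R)^2\,\Omega_R(x),\qquad\Omega_{2R}\le4\Omega_R,\qquad\Omega_R\ll\sqrt n.\tag{3.7}$$

Suppose that $R\ge t(x)$, $|z|\ll R$ and $0\le\tau(z)\le m(x)$. By subadditivity, $|(x^\sharp)^{-1}*(x*z)^\sharp|\ll R$. Hence (3.7) yields

$$\Omega_R(x*z)+|f((x*z)^\sharp)-f(x^\sharp)|\ll\Omega_R(x).\tag{3.8}$$

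For $n/2\le k\le n$, the map $x\mapsto x^\sharp$ from $F_k$ to $F_n$ preserves the Lebesgue measure, and $w_k(x)\ll w_n(x^\sharp)$. Therefore

$$\int_{F_k}\Omega_R\,w_k\,\mathrm dx\ll R.\tag{3.9}$$

Let $\rho_1$ be a probability measure on $\mathfrak h$ with a smooth density, compactly supported in $\{|u|<1\}$, and let $\rho_R$ be its image by $D_R$. On $F_n$, define

$$f^+(x)=\sup\{f(x*u):u\in\mathfrak h,\ |u|<\varepsilon\},\qquad\psi(x)=\int f^+(x*u)\,\rho_\varepsilon(\mathrm du).$$

The function $f^+$ is lower semicontinuous, and

$$f\le\psi\le f+\omega_{2\varepsilon}f.\tag{3.10}$$

Finally, for $\tau(x)\le n$, let

$$\phi(x)=\mathbb E\,\psi(x*Z_{n-\tau(x)}).$$

**Lemma 3.2.** *The function $\phi$ is smooth on $\{\tau<n\}$, each $U\phi$ extends continuously to $\{\tau\le n\}$, and $L\phi=0$. Moreover, for $0\le\tau(x)\le n$ and $U\in\mathcal U_i$ with $1\le i\le4s+3$,*

$$|\phi(x)-f(x^\sharp)|\ll\Omega_{t(x)}(x),\qquad|U\phi(x)|\ll\|U\|\,t(x)^{-i}\,\Omega_{t(x)}(x).\tag{3.11}$$

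**Proof.** With $p$ as in Lemma A.1, $\phi(x)=\int_{F_n}\psi(y)\,p(x^{-1}*y)\,\mathrm dy$ for $\tau(x)<n$. Hence $\phi$ is smooth there. Since $\phi(x*Z_u)$ is a martingale for $0\le u\le n-\tau(x)$, we have $L\phi=0$.

By the Poincaré–Birkhoff–Witt theorem, any $U\in\mathcal U_i$ is a sum of terms $U_jB^j$, where $U_j$ lies in the enveloping algebra $\mathcal U(\mathfrak h)$ of $\mathfrak h$. Replace the last factor $B$ by $L-\frac12\sum A_l^2$, and reorder, using that $\mathfrak h$ is an ideal. Modulo $\mathcal UL$, this lowers the power of $B$ and preserves the degree. Repeating the operation, we get

$$U\phi=U'\phi\quad\text{for some }U'\in\mathcal U(\mathfrak h)\cap\mathcal U_i\text{ with }\|U'\|\ll\|U\|.\tag{3.12}$$

We may thus assume that $U\in\mathcal U(\mathfrak h)$. Write $m=m(x)$ and $t=t(x)$. The derivatives of $\psi$ by elements of $\mathcal U(\mathfrak h)$ are bounded and continuous, and

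$$U\phi(x)=\mathbb E\big[(\operatorname{Ad}(Z_m^{-1})U)\psi\,(x*Z_m)\big].$$

This gives the continuous extension.

Let $\eta$ be the density of $\nu_m*\rho_\varepsilon$ on $F_m$, so that $\phi(x)=\int f^+(x*y)\eta(y)\,\mathrm dy$. The image of this measure by $D_{1/t}$ is $\nu_{m/t^2}*\rho_{\varepsilon/t}$. One of the numbers $\sqrt m/t$ and $\varepsilon/t$ lies in $[1/2,1]$. Identifying $F_u$ with $\mathfrak h$ by $y\mapsto y-u\chi$, the corresponding factor has a density in a fixed bounded subset of the Schwartz space. The other factor has bounded moments of every order. A translation by $y$ increases the Schwartz seminorms at most polynomially in $y$. It follows that the density of $\nu_{m/t^2}*\rho_{\varepsilon/t}$ stays in a fixed bounded subset of the Schwartz space.

Differentiating under the integral sign, we obtain $U\phi(x)=\int f^+(x*y)\eta^U(y)\,\mathrm dy$, where $\eta^U$ is obtained from $\eta$ by applying right-invariant vector fields of total degree $i$. These fields are tangent to $F_m$, are divergence free, and have polynomial coefficients. By scaling,

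$$\int\eta^U\,\mathrm dy=0,\qquad\int(1+|y|/t)^2|\eta^U(y)|\,\mathrm dy\ll\|U\|t^{-i},\qquad\int(1+|y|/t)^2\eta(y)\,\mathrm dy\ll1.$$

On the other hand, by (3.7),

$$|f^+(x*y)-f(x^\sharp)|\ll(1+|y|/t)^2\,\Omega_t(x).$$

Integrating this bound against $\eta$ and $|\eta^U|$ gives (3.11). □

The constant $M$ enters the proof only through the next lemma.

**Lemma 3.3.** *Let $0\le k\le n$ and $t=\varepsilon+\sqrt{n-k}$.*

(a) *For any $R\ge t$, $\mathbb E\,\Omega_R(\hat S_k)\ll R+M$.*

(b) *For any nonrandom $U\in\mathcal U_3$ with $\|U\|\ll1$, $|\mathbb E(U\phi)(\hat S_k)|\ll n^{-1}+Mt^{-3}$.*

**Proof.** If $k<n/2$, then $t\ge\sqrt{n/2}$, and both claims follow from $\Omega_R\ll\sqrt n$ and (3.11). Assume now that $k\ge n/2$.

To prove (a), define on $F_k$

$$g(x)=\int\Omega_R(x*v)\,\rho_R(\mathrm dv).$$

By (3.8), $\Omega_R\ll g\ll\Omega_R$. Hence $\|g\|_\infty\ll\sqrt n$, and $\nu_k(g)\ll R$ by (3.9).

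For $u\in\mathfrak h$ with $|u|\le R$, the total variation distance between $\rho_R$ and its left translate by $u$ is $\ll|u|/R$. Using (3.8) again,

$$\omega_rg\ll(r/R)\,\Omega_R\quad\text{if }r\le R,\qquad\omega_rg\ll\Omega_r\quad\text{if }r\ge R.$$

By (3.9), $N_k(g)\ll1$. Thus $\mathbb Eg(\hat S_k)\le\nu_k(g)+M_kN_k(g)\ll R+M$, which proves (a).

To prove (b), let $g$ be the restriction of $U\phi$ to $F_k$. By (3.11), $\|g\|_\infty\ll t^{-3}\sqrt n$. By (3.11) and (3.8), $\omega_rg\ll t^{-3}\Omega_r$ for $r\ge t$. If $u\in\mathfrak h$ and $|u|<r\le t$, then

$$|g(x*u)-g(x)|\le\int_0^1|(uU\phi)(x*\alpha u)|\,\mathrm d\alpha\ll\sum_{i=1}^sr^it^{-3-i}\,\Omega_t(x)\ll rt^{-4}\,\Omega_t(x).$$

Hence $N_k(g)\ll t^{-3}$ by (3.9), and $|\mathbb Eg(\hat S_k)-\nu_k(g)|\ll Mt^{-3}$.

It remains to bound $\nu_k(g)$. By (3.12) we may take $U\in\mathcal U(\mathfrak h)$. Integrate by parts on $F_k$, so that the derivatives fall on the density of $\nu_k$. By scaling and Lemma A.1,

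$$|\nu_k(g)|\ll k^{-3/2}\|\phi\|_\infty\ll n^{-1}.\qquad\square$$

### *3.4. Proof of Proposition 3.1*

Fix $k$ in $[1,n]$. To shorten the formulas, write

$$x=\hat S_{k-1},\quad m=n-k+1,\quad t=t_k=t(x),\quad\ell=\ell_{k-1}=\lfloor\sqrt m\rfloor,\quad\zeta=\zeta_k.$$

Set

$$\Delta_k=\mathbb E(\Gamma_k\phi)(\hat S_k)-\mathbb E(\Gamma_{k-1}\phi)(\hat S_{k-1}),\qquad R_k=(\Gamma_k\phi)(x*\hat X_k)-([T_k\Gamma_k]_{\le3}\phi)(x).$$

Since $L\phi=0$, Lemma 3.1 gives

$$\Delta_k=\mathbb ER_k+\mathbb E(\Lambda_k\phi)(x)+\mathbb E\big((r_{k,2}+r_{k,3})\phi\big)(x).\tag{3.13}$$

We claim that, with $h(u)=\min(u^2,u^4)$,

$$|R_k|\ll\big(h(\zeta/t)+\Theta(\ell)\,\zeta\,t^{-4}\big)\,\Omega_t(x)+\mathbb 1_{\zeta>t}\,\Omega_\zeta(x).\tag{3.14}$$

Note first that $t/2\le t(x*\alpha\hat X_k)\le t$ for $0\le\alpha\le1$.

*The case $\zeta\le t$.* By Taylor's formula,

$$(\Gamma_k\phi)(x*\hat X_k)=\sum_{j=0}^3\frac{(\hat X_k^j\Gamma_k\phi)(x)}{j!}+\int_0^1\frac{(1-\alpha)^3}{6}(\hat X_k^4\Gamma_k\phi)(x*\alpha\hat X_k)\,\mathrm d\alpha.$$

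Decompose the operators into homogeneous components. Those of degree at most three add up to $[T_k\Gamma_k]_{\le3}$. Every other component is the product of an element of $\mathcal U_l$ of norm $\ll\zeta^l$ by some $c_{k,i}$, where $c_{k,0}=1$ and $l+i\ge4$. By (3.11) and (3.8), its contribution is

$$\ll\zeta^l\,\|c_{k,i}\|\,t^{-l-i}\,\Omega_t(x).$$

Recall that $1\le\zeta\le t$. For $i\le2$, this is $\ll(\zeta/t)^4\,\Omega_t(x)$. For $i=3$ we have $l\ge1$, and it is $\ll\Theta(\ell)\zeta t^{-4}\,\Omega_t(x)$.

*The case $\zeta>t$.* Since $\|c_{k,3}\|\ll t$, the bounds (3.11) and (3.8) give

$$|(\Gamma_k\phi)(x*\hat X_k)-\phi(x)|\ll\Omega_\zeta(x).$$

The term $e_{k,3}$ is now absent from $T_k$. The components of $[T_k\Gamma_k]_{\le3}$ of degrees one, two and three therefore have norms $\ll\zeta$, $\zeta^2$ and $\zeta^2$. Hence

$$|([T_k\Gamma_k]_{\le3}\phi)(x)-\phi(x)|\ll(\zeta/t)^2\,\Omega_t(x).$$

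This proves (3.14).

The right-hand side of (3.14) is nondecreasing in $\zeta$, and $x$ is $\mathcal F_{k-1}$-measurable. By (M), we may bound its expectation by replacing $\zeta$ with a copy of $\xi$ independent of $x$. Also, by Lemma 3.1 and (3.11),

$$|((r_{k,2}+r_{k,3})\phi)(x)|\ll\theta_1(\ell)\,t^{-2}\,\Omega_t(x).$$

Applying Lemma 3.3 to the three terms of (3.13), we obtain

$$|\Delta_k|\ll\frac1n+\frac M{t^3}+(t+M)\,\gamma_m+\mathbb E\big((\xi+M)\mathbb 1_{\xi>t}\big),\tag{3.15}$$

where

$$\gamma_m=\mathbb Eh(\xi/t)+\Theta(\ell)\,t^{-4}+\theta_1(\ell)\,t^{-2}.$$

We now sum over $m\ge1$, recalling that $t=\varepsilon+\sqrt m$. For any $u\ge1$,

$$\sum_mt\,h(u/t)\le u^2\sum_{m<u^2}m^{-1/2}+u^4\sum_m\max(u,\sqrt m)^{-3}\ll u^3.$$

Furthermore

$$\sum_m\frac{\Theta(\ell)}{t^3}\le\sum_pp\,\theta_1(p)\sum_{m\ge p^2}m^{-3/2}\ll1,\qquad\sum_m\frac{\theta_1(\ell)}t\le3\sum_p\theta_1(p)\ll1.$$

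Thus $\sum_mt\gamma_m\ll1$. Since $t\ge\varepsilon$, it follows that $\sum_m(t+M)\gamma_m\ll1+M/\varepsilon$. Finally $\sum_mt^{-3}\ll1/\varepsilon$, and

$$\sum_m(\xi+M)\mathbb 1_{\xi>t}\le(\xi+M)\,\xi^2\,\mathbb 1_{\xi>\varepsilon}\le\xi^3(1+M/\varepsilon).$$

Hence (3.15) yields

$$\sum_{k=1}^n|\Delta_k|\ll1+M/\varepsilon.\tag{3.16}$$

By (3.11) and Lemma 3.3(a), we also have $|\mathbb E((\Gamma_k-1)\phi)(\hat S_k)|\ll1+M/\varepsilon$ for $k=0$ and $k=n$. Now $\phi=\psi$ on $F_n$ and $\phi(0)=\nu_n(\psi)$. Together with (3.16), this gives

$$|\mathbb E\psi(\hat S_n)-\nu_n(\psi)|\ll1+M/\varepsilon.$$

By (3.10),

$$\mathbb Ef(\hat S_n)-\nu_n(f)\le\mathbb E\psi(\hat S_n)-\nu_n(\psi)+\nu_n(\omega_{2\varepsilon}f),$$

and $\nu_n(\omega_{2\varepsilon}f)\ll\varepsilon$. The same argument applies to $-f$. We have proved that, for some $C\ge1$ independent of $n$ and $\varepsilon$,

$$M_n\le C\varepsilon+\frac C\varepsilon\max_{k\le n}M_k.$$

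Choose $\varepsilon=2C$. Since each $M_k$ is finite, we conclude that $\max_{k\le n}M_k\le4C^2$ for every $n$. □

### *3.5. End of the proof of Theorem 2.1 and of its corollaries*

On $\mathfrak h$ and $\mathfrak g$ respectively, define

$$\pi_n=D_{1/\sqrt n}\,\pi\,D_{\sqrt n},\qquad\sigma_n=D_{1/\sqrt n}\,\sigma\,D_{\sqrt n}.$$

By (3.1) and the choice of $\sigma$, these linear maps converge to limits $\pi_\infty$ and $\sigma_\infty$, and $\|\pi_n-\pi_\infty\|\ll n^{-1/2}$. Both $\pi_n\sigma_n$ and $\pi_\infty\sigma_\infty$ are the identity.

Let $\hat\nu$ be the law of $Z_1*(-\chi)$, which has a Schwartz density on $\mathfrak h$. We define $\nu$ as the image of $\hat\nu$ by $\pi_\infty$. Since $\pi_\infty$ is linear and onto, $\nu$ has a Schwartz density.

Write $\pi_n=\pi_\infty\big(I+\sigma_\infty(\pi_n-\pi_\infty)\big)$. A linear change of variables within $\mathrm O(n^{-1/2})$ of the identity moves a Schwartz density by $\mathrm O(n^{-1/2})$ in $\mathbb L^1$. Hence, for any bounded Borel function $f$ on $\mathfrak g$,

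$$|\hat\nu(f\circ\pi_n)-\nu(f)|\ll\|f\|_\infty\,n^{-1/2}.\tag{3.17}$$

For $x\in F_n$, set $z=D_{1/\sqrt n}(x*(-n\chi))\in\mathfrak h$ and $f_n(x)=f(\pi_nz)$. Then $f_n(\hat S_n)=f(W_n)$ and $\nu_n(f_n)=\hat\nu(f\circ\pi_n)$. By Proposition 3.1 and (3.17),

$$|\mathbb Ef(W_n)-\nu(f)|\ll N_n(f_n).\tag{3.18}$$

In the definition of $N_n(f_n)$, the values $r\ge\sqrt n$ contribute $\mathrm O(\|f\|_\infty n^{-1/2})$. It remains to consider $r=\varrho\sqrt n$ with $\varrho\le1$.

Let $\kappa=\dim\mathfrak h$ and $H_j=\{z\in\mathfrak h:2^j\le1+\|z\|<2^{j+1}\}$. On $H_j$ we have $w_n(x)\,\mathrm dx\ll2^{-jJ/s}\,\mathrm dz$. The maps $\pi_n$ are uniformly bounded and have uniformly bounded right inverses. Therefore, for any nonnegative Borel function $g$ on $\mathfrak g$,

$$\int_{\{z\in H_j\}}g(\pi_nz)\,w_n(x)\,\mathrm dx\ll2^{j(\kappa-J/s)}\int_{\|y\|\le C2^j}g(y)\,\mathrm dy.\tag{3.19}$$

**Proof of Theorem 2.1.** Replacing $x$ by $x*u$, with $u\in\mathfrak h$ and $|u|<r$, replaces $z$ by $z*u'$, where

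$$u'=\chi*D_{1/\sqrt n}u*(-\chi),\qquad\|u'\|\ll\varrho.$$

By the Campbell–Hausdorff formula, $\|z*u'-z\|\ll\varrho(1+\|z\|)^s$. Thus, for $z\in H_j$,

$$\omega_rf_n(x)\le\operatorname{osc}_{C\varrho2^{js}}f(\pi_nz).$$

For any $\varrho'>0$ and $R\ge1$,

$$\int_{\|y\|\le R}\operatorname{osc}_{\varrho'}f\,\mathrm dy\ll\varrho'R^{K+\kappa}\,\mathcal V_K(f).$$

This follows from the definition of $\mathcal V_K$ if $\varrho'\le1$, and from the bound $\operatorname{osc}_{\varrho'}f\le2\|f\|_\infty$ otherwise. By (3.19),

$$\int_{F_n}\omega_rf_n\,w_n\,\mathrm dx\ll\varrho\,\mathcal V_K(f)\sum_{j\ge0}2^{j(2\kappa+K+s-J/s)}.$$

Choose $J$ large enough for this series to converge. Then $N_n(f_n)\ll\mathcal V_K(f)n^{-1/2}$, and (3.18) gives the result. □

**Proof of Corollary 2.1.** The function $\operatorname{osc}_r\mathbb 1_A$ vanishes outside the $r$-neighborhood of $\partial A$. Let $r\le1\le R$. The part of this neighborhood lying in the ball of radius $R$ centered at $0$ has volume at most $CrR^{\dim\mathfrak g-1}$ in both cases considered.

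For convex $A$, this is the classical bound on parallel sets, and $C$ depends only on the dimension. For $A=\{P\le u\}$ with $P$ nonconstant, $\partial A$ is contained in the algebraic set $\{P=u\}$. The bound is then Wongkew's theorem [22], and $C$ depends only on the dimension and on $q$. Constant polynomials are trivial.

Taking $K>\dim\mathfrak g$, we see that $\mathcal V_K(\mathbb 1_A)$ is bounded on each of the two classes. □

**Proof of Corollary 2.2.** Here $\pi\chi=0$ and $\pi$ commutes with the dilations, so that $\pi_n=\pi_\infty=\pi$ on $\mathfrak h$. In particular $\nu$ is the law of $\pi Z_1$, and (2.1) follows from (3.3).

Let $f$ be the indicator function of $\{d(0,\cdot)\le u\}$. Since $d(0,\pi v)\ll|v|$, the triangle inequality gives

$$\omega_rf_n(x)\le g(\pi z),\qquad\text{where }g(y)=\mathbb 1_{|d(0,y)-u|\le C\varrho}.$$

The ball of radius $u$ has volume $cu^{Q'}$, where $Q'$ is the homogeneous dimension of $G$. Moreover, for $R\ge1$, $g$ vanishes on $\{\|y\|\le R\}$ unless $u\ll R$. Hence $\int_{\|y\|\le R}g\,\mathrm dy\ll\varrho R^{Q'}$, uniformly in $u$. For $J$ large enough, (3.19) gives $N_n(f_n)\ll n^{-1/2}$, and we conclude by (3.18). □

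## 4. Examples

In each example, $Y$ is the asymptotic mean of $X_k^{(1)}$, and $\Sigma$ is assumed to be positive definite.

### *4.1. Independent and uniformly mixing sequences*

Let the $X_k$ be i.i.d. with $\mathbb E|X_1|^3<\infty$. Then (M) holds, and (P) holds with $\theta=0$. Thus (1.1) is true under the assumptions of (1.2). In particular, two such walks with the same $Y$ and the same limit law are at distance $\mathrm O(n^{-1/2})$ over convex sets after normalization.

Let now $(X_k)$ be stationary and bounded, with uniform mixing coefficients $\varphi(p)$. Then (P) holds with $\theta(p)=C\varphi(p)$. Hence (1.1) is true as soon as $\sum p\varphi(p)<\infty$, which is Rio's condition [20] on the real line.

### *4.2. Markov chains and covering graphs*

Let $(\beta_k)_{k\ge0}$ be a uniformly ergodic Markov chain, with any initial law, and let $X_k=\Phi(\beta_{k-1},\beta_k)$. Suppose that $\mathbb P(|X_1|>u\mid\beta_0=b)\le\mathbb P(\xi>u)$ for every state $b$ and every $u>0$, where $\mathbb E\xi^3<\infty$.

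By successive conditioning, $\mathbb E_{k-1}P_k=g_P(\beta_{k-1})$, where the functions $g_P$, $P\in\mathcal P$, are uniformly bounded. Uniform ergodicity then gives (P) with a geometric sequence $\theta$.

This applies to the nilpotent covering graphs of [14], realized equivariantly in $G$, when the walk on the finite quotient graph is irreducible and aperiodic. One takes for $\beta_k$ the $k$-th edge crossed in the quotient. The walk need not be symmetric or centered.

### *4.3. Compact extensions*

Let $\mathcal K$ be a compact group of automorphisms of $G$, and let $(g_k,\alpha_k)$ be i.i.d. elements of $G\rtimes\mathcal K$. The $G$-component of their product is $S_n$, with

$$X_k=\alpha_1\cdots\alpha_{k-1}(g_k).$$

Assume that the support of $\alpha_1$ is not contained in a coset of a proper closed subgroup of $\mathcal K$. The drift is then $\mathcal K$-invariant, and we choose the spaces $\mathfrak m^{(i)}$ and the norm to be invariant. Since $|X_k|=|g_k|$, condition (M) holds as soon as $\mathbb E|g_1|^3<\infty$.

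For $P\in\mathcal P$, we have $\mathbb E_{k-1}P_k=g_P(\alpha_1\cdots\alpha_{k-1})$. The functions $g_P$ form a bounded subset of the finite-dimensional space of matrix coefficients of $\bigoplus_{r\le3}\mathfrak g^{\otimes r}$.

Let $\varpi$ be a nontrivial irreducible unitary representation of $\mathcal K$. If $\mathbb E\varpi(\alpha_1)$ had an eigenvalue of modulus one, the support of $\alpha_1$ would lie in a coset of the stabilizer of an eigenvector. This is excluded, so $\mathbb E\varpi(\alpha_1)$ has spectral radius less than one. Only finitely many representations are involved, so (P) holds with a geometric sequence $\theta$. Thus (1.1) is true with no spectral gap assumption on $\mathbb L^2(\mathcal K)$.

### *4.4. Iterated integrals*

Let $(X_k)$ be a sequence in $V=\mathbb R^d$ satisfying (M), (P) and (V) with $Y=0$. Regard it as a sequence in the free nilpotent group of step $s$ over $V$. Let $\mathbf x_n$ be the polygonal line on $[0,1]$ with

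$$\mathbf x_n(k/n)=n^{-1/2}(X_1+\cdots+X_k).$$

By Chen's identity, $W_n$ is the logarithm of the signature of $\mathbf x_n$ truncated at level $s$. Hence each iterated integral

$$\int_{0<u_1<\cdots<u_r<1}\mathrm d\mathbf x_n^{i_1}(u_1)\cdots\mathrm d\mathbf x_n^{i_r}(u_r),\qquad r\le s,$$

is a polynomial in $W_n$. By Corollary 2.1(b), these integrals, and all polynomials in them, converge at rate $n^{-1/2}$ in the Kolmogorov distance. The limit is the corresponding functional of Brownian motion with covariance $\Sigma$, corrected by the area drift (2.1). The Lévy area is the simplest instance. Three moments suffice, whatever the order $r$.

## Appendix

We prove here the regularity of the diffusion used in Section 3. Estimates of this type are known (see [3]). The short argument below is the one used for heat kernels on stratified groups in [9].

**Lemma A.1.** *Let $L$ be given by (3.3). There is a smooth function $p$ on $\mathfrak f\setminus\{0\}$ whose restriction to $F_u$ is the density of $\nu_u$ for every $u>0$. All the derivatives of $p$ are rapidly decreasing on $F_u$, uniformly for $u$ in compact subsets of $]0,\infty[$.*

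**Proof.** Since $\nu_u$ is carried by $F_u$, the measure $\mathcal G=\int_0^\infty\nu_u\,\mathrm du$ is locally finite. For smooth compactly supported $g$, we have $\int Lg\,\mathrm d\mathcal G=-g(0)$. Hence $(\frac12\sum A_i^2-B)\mathcal G=0$ away from $0$.

The $A_i$ span $V$ and $B\in\chi+[V,V]$, so these vectors generate $\mathfrak f$. By Hörmander's theorem [12], the operator $\frac12\sum A_i^2-B$ is hypoelliptic. Thus $\mathcal G$ has a smooth density $p$ on $\mathfrak f\setminus\{0\}$. Since $u\mapsto\nu_u$ is weakly continuous, the restriction of $p$ to $F_u$ is the density of $\nu_u$. By scaling, $p(D_rx)=r^{-Q}p(x)$.

The function $p$ vanishes on $\{\tau<0\}$. Therefore all its derivatives vanish to infinite order on $\{\tau=0\}\setminus\{0\}$. Let $\partial p$ be a partial derivative of $p$, in homogeneous coordinates, of total degree $i$. On the compact set $\{|x|=1\}$ we have $|\partial p(x)|\le C_j|\tau(x)|^j$ for every $j$. By homogeneity,

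$$|\partial p(x)|\le C_j\,|\tau(x)|^j\,|x|^{-Q-i-2j}\qquad(x\ne0),$$

which proves the lemma. □
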